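\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\re}{\mathbb{R}}
\newcommand{\cpx}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\lmd}{\lambda}
\newcommand{\Lf}{\mathscr{L}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{cond}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{alg}[theorem]{Algorithm}
\numberwithin{equation}{section}

\begin{document}

\title[The Two-Trust-Region Problem]
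{The Two-Trust-Region Problem and Exact Semidefinite Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{90C22, 90C20, 90C26, 14P10}

\keywords{CDT problem, quadratic constraint, Lagrange multiplier expression,
Moment-SOS relaxation, spectrahedral shadow}

\begin{abstract}
We ask whether minimizing a quadratic function over the intersection of two
ellipsoids in $\re^n$ can be reformulated as a semidefinite program (SDP).
The answer depends on whether the constraints of the SDP may involve the
objective. We prove that:
i) if they may not, then no SDP of any size is exact, for every $n\ge4$ and
every pair of crossing ellipsoids outside an explicit degenerate family;
ii) if optimality conditions are added, then every instance has the same value as
an explicit SDP of polynomial size, and this remains true for any fixed number
$m$ of quadratic constraints, one of them an ellipsoid.
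For generic Hessians, a single moment relaxation of order $2m+1$ suffices,
whatever the dimension is.
\end{abstract}

\maketitle

\section{Introduction}

Let $f,g_1,\ldots,g_m$ be real polynomials of degree at most two in
$x=(x_1,\ldots,x_n)$, with $m,n\ge1$. Consider the problem
\begin{equation}\label{qcqp}
\left\{\begin{array}{rl}
f_{\min}:=\inf & f(x)\\
\mbox{subject to} & g_1(x)\ge0,\ \ldots,\ g_m(x)\ge0 .
\end{array}\right.
\end{equation}
Its feasible set is denoted by $\mc F$. We put $g_0:=f$, and we write the
quadratic part of $g_j$ as $x^TA_jx$ with $A_j$ symmetric.
Two cases are classical.
\begin{itemize}
\item If $m=1$ and $A_1\prec0$, then \eqref{qcqp} is the trust-region
subproblem. It is nonconvex in general, but it is equivalent to a small
semidefinite program (SDP); see \cite{SZ03}.
\item If $m=2$, $A_1\prec0$ and $A_2\preceq0$, then \eqref{qcqp} is the
\emph{two-trust-region problem}, also called the CDT problem.
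Celis, Dennis and Tapia \cite{CDT85} introduced it for computing steps in
equality constrained optimization.
\end{itemize}
A quadratic function of $x$ is an affine function of $(x,xx^T)$.
So \eqref{qcqp} is a linear optimization problem over the convex set
\[
\mc K(\mc F):=\conv\{(x,xx^T):\ x\in\mc F\}.
\]
An \emph{SDP lift} of a convex set is a description of it as an affine image of
the feasible set of an SDP. A lift of $\mc K(\mc F)$ solves \eqref{qcqp} for all
objectives at once.

For the CDT problem, the standard SDP relaxation can have a gap; see
Yuan \cite{Yuan90} and Ai and Zhang \cite{AZ09}.
Stronger relaxations were given by Burer and Anstreicher \cite{BA13},
Yang and Burer \cite{YB16}, and Anstreicher \cite{Ans17}.
They close the gap on many instances, but not on all.
Lifts are known in special cases, such as a ball with one linear cut
\cite{SZ03} and two Euclidean balls \cite{Bur25,KOY23}.
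On the other hand, Bienstock \cite{Bie16} showed that the CDT problem can be
solved to any accuracy in polynomial time. His method builds on
Barvinok \cite{Bar93}; see also \cite{GP05,SNTI16}. These methods are algebraic,
and they do not give a convex formulation.

This line of work leads to the following question, which to our knowledge has
remained open. \emph{Does the CDT problem have an exact semidefinite
reformulation?} We answer it both for reformulations whose constraints are
independent of $f$ and for those whose constraints may depend on $f$.

\subsection{Optimality conditions}

Define the $(n+m)\times m$ matrix $G$ and the $(n+m)$-vector $\hat f$ by
\[
G(x):=\begin{bmatrix}\nabla g_1(x)\ \cdots\ \nabla g_m(x)\\
\diag\big(g_1(x),\ldots,g_m(x)\big)\end{bmatrix},\qquad
\hat f(x):=\begin{bmatrix}\nabla f(x)\\0\end{bmatrix},
\]
and let $\widehat G:=[\,\hat f\ \ G\,]$. By the Fritz John conditions, the
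columns of $\widehat G$ are linearly dependent at each minimizer of \eqref{qcqp}.
Hence each minimizer solves
\begin{equation}\label{minors}
h_I(x):=\det\widehat G_I(x)=0\qquad(|I|=m+1),
\end{equation}
where the subscript $I$ selects rows.

As in \cite{Nie19,NYZ}, the tuple $g=(g_1,\ldots,g_m)$ is called
\emph{nonsingular} if $G$ has rank $m$ at all points of $\cpx^n$.
Then $G_1G=I_m$ for some matrix polynomial $G_1$, and the Lagrange multipliers
at a minimizer are the values of the polynomial vector $\lmd:=G_1\hat f$.
In this case each minimizer satisfies
\begin{equation}\label{lme}
\hat f(x)-G(x)\lmd(x)=0,\qquad \lmd(x)\ge0 .
\end{equation}
The conditions \eqref{minors} and \eqref{lme} involve no variables other than $x$.

\subsection{Contributions}

Our starting point is the method of Nie, Yang and Zhou \cite{NYZ} for saddle
points of polynomials. They eliminate the multipliers as in \eqref{lme},
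following \cite{Nie19}. For generic data this leaves finitely many candidate
points, and the moment relaxations on these points become exact at some order.
No bound on that order is given there. We apply this idea to \eqref{qcqp}, where
it turns out that the order does not depend on $n$. The results are as follows.
\begin{itemize}
\item If the Hessians satisfy an explicit generic condition, then the moment
relaxation with the constraints \eqref{minors} is exact at order $2m+1$.
If $g$ is also nonsingular, the one with \eqref{lme} is exact at order $3m+1$.
Both return minimizers (Theorem~\ref{thm:order}).
\item If $A_1\prec0$, then $f_{\min}$ is the value of an explicit SDP of size
$(n+1)^{O(m)}$. No genericity or constraint qualification is needed
(Theorem~\ref{thm:all}). This covers every CDT problem.
\item The dependence of these SDPs on $f$ cannot be avoided. For $n\ge4$ and two
crossing ellipsoids, $\mc K(\mc F)$ has no SDP lift of any size, except possibly
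when some $g_2-\theta g_1$ factors into affine functions (Theorem~\ref{thm:nolift}).
\end{itemize}

Several ingredients come from earlier work.
Nie \cite{Nie13} added Jacobian minors to moment relaxations and proved finite
convergence. Faug\`ere, Safey El Din and Spaenlehauer \cite{FSS12,Spa14} bounded
the regularity of generic critical point ideals, and found it to be independent
of $n$ for quadrics. Lemma~\ref{lem:reduce} is a version of their bound with
inequality constraints. Hua and Qu \cite{HQ21} bounded the order of exactness
over finite varieties, by a number that grows with the number of nonlinear equations.
Theorem~\ref{thm:all} uses an infinitesimal perturbation, as in \cite{GP05},
and the interpolation of certificates on finite sets, as in \cite{Par02}.
Theorem~\ref{thm:nolift} uses the criterion and the rescaling technique of
Scheiderer \cite{Sch18}; see also \cite{Faw21}, and \cite{BKT} for the role of
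power substitutions. The new point in its proof is that a quartic of Choi and Lam
\cite{CL77} appears as a limit along the edge where the two boundaries meet.

Section~\ref{sc:pre} collects the tools we need.
Section~\ref{sc:exact} presents the exact SDPs, and
Section~\ref{sc:nolift} treats SDP lifts.
The longer proofs are in Section~\ref{sc:proof}.
Section~\ref{sc:exm} has examples, and Section~\ref{sc:con} lists some
remaining questions.

\section{Preliminaries}\label{sc:pre}

\subsection{Notation}

For a field $\K$ of characteristic zero, $\overline\K$ is its algebraic closure
and $\K[x]_D$ is the space of polynomials of degree at most $D$.
We abbreviate ``sum of squares'' as SOS.
The $i$th row of $\widehat G$ has degree at most $d_i$, where $d_i=1$ for $i\le n$
and $d_i=2$ for $i>n$. For a set $I$ of rows, let $d_I:=\sum_{i\in I}d_i$.
Then $\deg h_I\le d_I\le2m+1$. When the $g_j$ have coefficients in $\K$, we write
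$(h)$ for the ideal generated by all $h_I$, and
\[
J_D:=\sum_{|I|=m+1}h_I\cdot\K[x]_{D-d_I}\ \subseteq\ \K[x]_D .
\]

\subsection{Moment relaxations}

For tuples $\phi,\psi$ of real polynomials, the $k$th moment relaxation
\cite{Las01} for minimizing $f$ subject to $\phi=0$, $\psi\ge0$ is
\begin{equation}\label{mom}
\left\{\begin{array}{rll}
\min & \Lf(f)\\
\mbox{subject to} & \Lf(1)=1,\quad \Lf(p^2)\ge0 & (\deg p\le k),\\
& \Lf(\psi_ip^2)\ge0 & (\deg\psi_i+2\deg p\le2k),\\
& \Lf(\phi_ip)=0 & (\deg\phi_i+\deg p\le2k).
\end{array}\right.
\end{equation}
The variable is a linear functional $\Lf$ on $\re[x]_{2k}$. This is an SDP with
matrices of order at most $\binom{n+k}{k}$. For $t\le k$, let $M_t$ be the matrix
of the form $\Lf(pq)$ on $\re[x]_t$.

We use the flat extension theorem of Curto and Fialkow; see \cite{CF96,Lau09}.
It says that if $M_t\succeq0$ and $\rank M_t=\rank M_{t-1}=r$, then $\Lf$ agrees
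on $\re[x]_{2t}$ with a positive combination of evaluations at $r$ real points.
Since $\rank M_{t-1}=r$, these points have interpolation polynomials of degree
at most $t-1$.

\subsection{Determinantal ideals}

Let $\Phi$ be a $p\times q$ matrix of forms in $R=\K[z_1,\ldots,z_\nu]$, with
$p\ge q$. Assume the entries of the $i$th row have degree $e_i\ge1$.
Let $\mc I$ be the ideal of its $q\times q$ minors.
The theorem of Eagon and Northcott \cite{EN62}, \cite[Theorem~A2.10]{Eis95} says
the following. The codimension of $\mc I$ is at most $p-q+1$. When equality
holds, $R/\mc I$ is Cohen--Macaulay and has a graded free resolution of length
$p-q+1$, whose last term is a sum of copies of $R(-e_1-\cdots-e_p)$.

\begin{lemma}\label{lem:EN}
If $\nu=p-q+1$ and $\Phi$ has rank $q$ at each nonzero point of $\overline\K^{\,\nu}$,
then $\mc I$ contains all forms of degree greater than $e_1+\cdots+e_p-\nu$.
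\end{lemma}
\begin{proof}
The ring $R/\mc I$ has finite length, so $\mc I$ has codimension $\nu$.
The module $\mathrm{Tor}_\nu^R(R/\mc I,\K)$ is the socle of $R/\mc I$ with degrees
raised by $\nu$. By the resolution, it lies in degree $\sum_ie_i$.
The top nonzero degree of $R/\mc I$ belongs to the socle, so it is $\sum_ie_i-\nu$.
\end{proof}

\subsection{SDP lifts}

The following criterion is due to Scheiderer \cite{Sch18}, in the form used by
Fawzi \cite{Faw21}. We include its short proof.

\begin{lemma}\label{lem:crit}
Let $\mc Z\subseteq\re^n$ be a nonempty compact semialgebraic set such that
$\mc K(\mc Z)$ has an SDP lift. Then there is a finite dimensional space $\mc H$
of bounded semialgebraic functions on $\mc Z$ such that each $Q\in\re[x]_2$
that is nonnegative on $\mc Z$ is a sum of squares of elements of $\mc H$.
\end{lemma}
\begin{proof}
Write $\mc K(\mc Z)=\pi(\{z:L(z)\succeq0\})$, with $\pi$ and $L$ affine.
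After restricting $z$ to the affine hull of this spectrahedron and removing the
common kernel of the matrices $L(z)$, we may assume that some $L(z)$ is positive
definite. Choose a semialgebraic map $z(x)$ on $\mc Z$ with $L(z(x))\succeq0$ and
$\pi(z(x))=(x,xx^T)$. The polynomial $Q$ defines an affine function of $z$ that
is nonnegative on the spectrahedron. By strong duality, there are $Y\succeq0$
and $c\ge0$ such that
\[
Q(x)=c+\tr\big(YL(z(x))\big)=c+\big\|Y^{1/2}L(z(x))^{1/2}\big\|_F^2
\qquad(x\in\mc Z).
\]
Each square on the right is at most $Q$, hence bounded. Let $\mc H$ consist of
the bounded functions in the span of $1$ and the entries of $L(z(x))^{1/2}$.
\end{proof}

\section{Exact semidefinite programs}\label{sc:exact}

\subsection{Generic Hessians}

We first impose a condition on the quadratic parts only.
For data over a field $\K$, it is to be read with $\overline\K$ in place of $\cpx$.

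\begin{cond}\label{cond:N}
For each nonempty $J\subseteq\{0,1,\ldots,m\}$ and each nonzero $x\in\cpx^n$ with
$x^TA_jx=0$ $(j\in J)$, the vectors $A_jx$ $(j\in J)$ are linearly independent.
\end{cond}

\begin{prop}\label{prop:gen}
The tuples $(A_0,\ldots,A_m)$ that violate Condition~\ref{cond:N} form a proper
algebraic set defined over $\mathbb Q$. The condition holds for
$A_j=\diag(c_{j1},\ldots,c_{jn})$ if all minors of the matrix $(c_{ji})$ are nonzero.
\end{prop}
\begin{proof}
For fixed $J$, the equations $x^TA_jx=0$ $(j\in J)$ and $\sum_{j\in J}t_jA_jx=0$
are homogeneous in $x$ and in $t$. Eliminating these projective variables gives
an algebraic set defined over $\mathbb Q$.
In the diagonal case, let $I$ be the support of $x\ne0$. The equations
$\sum_{i\in I}c_{ji}x_i^2=0$ $(j\in J)$ force $|I|>|J|$.
Then the rows $(c_{ji}x_i)_{i\in I}$, $j\in J$, are independent.
The Cauchy matrix $c_{ji}=1/(i+j)$ has nonzero minors, so the algebraic set is proper.
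\end{proof}

The next two lemmas are proved in Section~\ref{sc:proof}.
Their degree bounds do not involve $n$.

\begin{lemma}\label{lem:reduce}
Let $g_0,\ldots,g_m\in\K[x]_2$ satisfy Condition~\ref{cond:N}. Then $1\notin(h)$, and
\[
\K[x]_D=\K[x]_{2m}+J_D,\qquad (h)\cap\K[x]_D=J_D\qquad(D\ge2m).
\]
\end{lemma}

\begin{lemma}\label{lem:lme}
Suppose Condition~\ref{cond:N} holds and $g$ is nonsingular. Then $G_1$ can be
chosen so that $\deg\lmd\le2m$. For this choice, the entries $\rho_i$ of
$\rho:=\hat f-G\lmd$ satisfy $\deg\rho_i\le2m+d_i$, and
$J_D\subseteq\sum_i\rho_i\cdot\re[x]_{D-d_i}$ for all $D$.
\end{lemma}

They lead to an algorithm that solves only one SDP.

\begin{alg}\label{alg:main}
(Solving \eqref{qcqp} under Condition~\ref{cond:N}.)
\begin{itemize}
\item[Step~1:] Make one of the following choices.
\begin{itemize}
\item[(a)] Let $\phi:=(h_I)_I$, $\psi:=g$ and $k:=2m+1$.
\item[(b)] If $g$ is nonsingular, take $\lmd,\rho$ from Lemma~\ref{lem:lme}, and let
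$\phi:=\rho$, $\psi:=(g,\lmd)$ and $k:=3m+1$.
\end{itemize}
\item[Step~2:] Solve \eqref{mom}. If it is infeasible, report that \eqref{qcqp}
has no minimizer and stop.
\item[Step~3:] For an optimal $\Lf$, output $\Lf(f)$ and the points that
represent $M_{2m+1}$. They can be extracted as in \cite{HL05}.
\end{itemize}
\end{alg}

\begin{theorem}\label{thm:order}
Assume Condition~\ref{cond:N}. For either choice in Step~1, the following hold.
\begin{itemize}
\item[i)] Every feasible $\Lf$ has $\rank M_{2m+1}=\rank M_{2m}$. On
$\re[x]_{4m+2}$ it is a convex combination of evaluations at points of $\mc F$.
In particular, \eqref{mom} is infeasible if $\mc F=\emptyset$.
\item[ii)] If \eqref{qcqp} has a minimizer, then the minimum of \eqref{mom} is
attained and equals $f_{\min}$. All points found in Step~3 are global minimizers.
\end{itemize}
\end{theorem}
\begin{proof}
i) A feasible $\Lf$ vanishes on $J_{4m+2}$. For (a) this is one of the constraints.
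For (b) it follows from Lemma~\ref{lem:lme}, because
$(2m+d_i)+(4m+2-d_i)=2k$. So $J_{2m+1}$ lies in the kernel of $M_{2m+1}$.
By Lemma~\ref{lem:reduce}, $\re[x]_{2m+1}=\re[x]_{2m}+J_{2m+1}$, which gives the
equality of ranks. The flat extension theorem yields points $u_i$ with weights
$w_i>0$ that sum to one. Let $p_i\in\re[x]_{2m}$ equal $1$ at $u_i$ and $0$ at the
other points. Then $w_ig_j(u_i)=\Lf(g_jp_i^2)\ge0$, so $u_i\in\mc F$.

ii) By i), each feasible $\Lf$ has $\Lf(f)=\sum_iw_if(u_i)\ge f_{\min}$, with
equality only if all $u_i$ are minimizers. Evaluation at a minimizer is feasible,
by \eqref{minors} or \eqref{lme}.
\end{proof}

The linear and constant terms are arbitrary in choice (a).
For the CDT problem, it is a relaxation of order five in every dimension.

\subsection{Arbitrary instances}

Without Condition~\ref{cond:N}, the system \eqref{minors} may have infinitely many
solutions. To handle this, we perturb the data and keep the perturbation
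parameter as an indeterminate. Let
\begin{equation}\label{pert}
g_j^\eps:=g_j+\eps^2\sum_{i=1}^n\frac{x_i^2}{i+j}\qquad(j=0,1,\ldots,m),
\end{equation}
and let $h_I^\eps\in\re[x,\eps]$ be the minors \eqref{minors} for these
polynomials. Put
\[
N:=\binom{n+4m+2}{n},\qquad a:=24N^6 .
\]
Consider the problem
\begin{equation}\label{sdp:all}
\left\{\begin{array}{rl}
\sup & \gamma\\
\mbox{subject to} & \displaystyle
\eps^a(f-\gamma)\equiv\sigma_0+\sum_{j=1}^m\sigma_jg_j^\eps
+\sum_{|I|=m+1}p_Ih_I^\eps\pmod{\eps^{a+1}} .
\end{array}\right.
\end{equation}
Each $\sigma_j$ is a sum of squares of polynomials of degree at most $2m$ in $x$
and at most $a$ in $\eps$. Each $p_I$ has degree at most $4m+2-d_I$ in $x$ and at
most $a$ in $\eps$. Comparing coefficients turns \eqref{sdp:all} into an ordinary
real SDP of size $(n+1)^{O(m)}$. Its data are fixed polynomials, of degree at most
$m+1$, in the coefficients of $f,g_1,\ldots,g_m$.

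\begin{theorem}\label{thm:all}
If $A_1\prec0$, then the optimal value of \eqref{sdp:all} equals $f_{\min}$.
This includes the case $\mc F=\emptyset$, where both are $+\infty$.
\end{theorem}

We prove Theorem~\ref{thm:all} in Section~\ref{sc:proof}.
The value is exact; no limit in $\eps$ is taken.
We do not claim that the supremum is attained, or that \eqref{sdp:all} has no
duality gap.

\section{Relaxations that do not depend on the objective}\label{sc:nolift}

The constraints in Section~\ref{sc:exact} involve $\nabla f$.
This is necessary already for $m=2$.

\begin{theorem}\label{thm:nolift}
Let $n\ge4$, $m=2$ and $A_1\prec0$. Assume that
\begin{itemize}
\item[(1)] at some real point, $g_1=g_2=0$ and $\nabla g_1,\nabla g_2$ are linearly
independent;
\item[(2)] for no $\theta\in\re$ is $g_2-\theta g_1$ a product of two real
polynomials of degree at most one.
\end{itemize}
Then $\mc K(\mc F)$ has no SDP lift.
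\end{theorem}

The proof is in Section~\ref{sc:proof}. Item (1) says that the two boundaries
cross. Item (2) holds, for instance, if $\rank(A_2-\theta A_1)\ge3$ for all
$\theta$, so it holds generically. It cannot be dropped: it fails for two balls
and for a ball with one cut, where lifts exist \cite{Bur25,KOY23,SZ03}.

\begin{cor}\label{cor:gap}
Under the assumptions of Theorem~\ref{thm:nolift}, let
$\mc R\supseteq\mc K(\mc F)$ be a set with an SDP lift. Then, for all $f$ in a
nonempty open subset of $\re[x]_2$, the infimum of the linearized objective over
$\mc R$ is smaller than $f_{\min}$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:nolift}, some point of $\mc R$ lies outside the compact convex
set $\mc K(\mc F)$. The affine functions that strictly separate it from
$\mc K(\mc F)$ form a nonempty open set.
\end{proof}

Thus no strengthening of the relaxations in \cite{Ans17,BA13,YB16} by finitely
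many linear, second-order cone or semidefinite constraints is exact for all
objectives, even with extra variables. The same holds for each fixed level of
the usual Moment-SOS hierarchy.

\section{Some proofs}\label{sc:proof}

\subsection{The degree bounds}

Homogenize the $i$th row of $\widehat G$ to degree $d_i$ with a new variable $x_0$,
and call the result $\widetilde G(x_0,x)$. Note that $\sum_id_i=n+2m$.
Under Condition~\ref{cond:N},
\begin{equation}\label{infty}
\rank\widetilde G(0,x)=m+1\qquad\mbox{for all }x\ne0 .
\end{equation}
Indeed, suppose $(t_0,\ldots,t_m)\ne0$ is in the kernel, and let $J$ be its support.
Then $\sum_jt_jA_jx=0$ and $t_jx^TA_jx=0$ for $j\ge1$. Multiplying the first
equation by $x^T$ gives $t_0x^TA_0x=0$ as well. This contradicts the condition for $J$.

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Apply Lemma~\ref{lem:EN} to $\widetilde G(0,x)$, with $p=n+m$, $q=m+1$ and $\nu=n$.
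The minors of this matrix are the parts $\bar h_I$ of degree $d_I$ of the $h_I$.
So every form of degree $D\ge2m+1$ equals $\sum_Ip_I\bar h_I$, with forms $p_I$ of
degree $D-d_I$. Subtracting $\sum_Ip_Ih_I\in J_D$ lowers its degree.
The first equality follows by induction on $D$.

Let $\mc I\subseteq\K[x_0,x]$ be the ideal of maximal minors of $\widetilde G$.
By \eqref{infty}, the ideal $\mc I+(x_0)$ has codimension $n+1$, so $\mc I$ has
codimension $n$. Then $\K[x_0,x]/\mc I$ is Cohen--Macaulay of dimension one, and
the parameter $x_0$ is a nonzerodivisor on it.
If $P\in(h)\cap\K[x]_D$, then some power of $x_0$ multiplies $x_0^DP(x/x_0)$ into
$\mc I$. Hence $x_0^DP(x/x_0)\in\mc I$, and setting $x_0=1$ gives $P\in J_D$.
This argument works for all $D\ge0$. For $D=0$ it shows $1\notin(h)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lme}]
The last $m$ columns of $\widetilde G$ have rank $m$ at each nonzero point of
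$\cpx^{n+1}$. For $x_0\ne0$ this is the nonsingularity of $g$, and for $x_0=0$ it
follows from \eqref{infty}. By Lemma~\ref{lem:EN} with $q=m$ and $\nu=n+1$, the form
$x_0^{2m}$ lies in the ideal of their maximal minors. Setting $x_0=1$, we get
\[
1=\sum_{|I|=m}c_I\det G_I,\qquad \deg c_I\le2m-d_I .
\]
Define $G_1$ by $G_1v:=\sum_Ic_I\adj(G_I)v_I$. Then $G_1G=I_m$.
By Cramer's rule, each entry of $\adj(G_I)\hat f_I$ is, up to sign, an $m\times m$
minor of $\widehat G$ in the rows $I$. It has degree at most $d_I$.
So $\deg\lmd\le2m$ and $\deg\rho_i\le2m+d_i$. For $|I|=m+1$, column operations give
\[
h_I=\det[\,\rho\ \ G\,]_I=\sum_{i\in I}\pm\rho_i\det G_{I\setminus\{i\}},
\qquad \deg\det G_{I\setminus\{i\}}\le d_I-d_i .
\]
This implies the inclusion for $J_D$.
\end{proof}

\subsection{Exactness for all instances}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
\emph{Step 1: each feasible $\gamma$ is a lower bound.}
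We may assume $\mc F\ne\emptyset$. Let $x^*$ be a minimizer of \eqref{qcqp}.
For small real $\eps>0$, the sets $\{g_1^\eps\ge0,\ldots,g_m^\eps\ge0\}$ contain
$\mc F$ and are uniformly bounded. Let $x_\eps$ minimize $g_0^\eps$ on this set.
Then $h_I^\eps(x_\eps)=0$ for all $I$. Evaluating \eqref{sdp:all} at
$(x_\eps,\eps)$ gives $\eps^a(f(x_\eps)-\gamma)\ge-C\eps^{a+1}$, with $C$
independent of $\eps$. Also $f(x_\eps)\le g_0^\eps(x_\eps)\le g_0^\eps(x^*)$.
Letting $\eps\to0$, we get $\gamma\le f_{\min}$.

Now fix real numbers $\gamma<\gamma'<f_{\min}$. We show that $\gamma$ is feasible.

\smallskip\noindent
\emph{Step 2: a finite algebra.}
Let $\K:=\re((\eps))$, and let $\val$ be the valuation on $\overline\K$ with
$\val\eps=1$. The polynomials \eqref{pert} satisfy Condition~\ref{cond:N} over $\K$.
Indeed, their quadratic parts are $\eps^2(C_j+\eps^{-2}A_j)$, where the diagonal
tuple $(C_j)$ lies outside the algebraic set of Proposition~\ref{prop:gen}, and
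$\eps^{-2}$ is transcendental over $\re$.

By Lemma~\ref{lem:reduce}, the algebra $\mc A:=\K[x]/(h^\eps)$ has a basis
$\mc B\ni1$ of monomials of degree at most $2m$. Moreover, $\mc B$ can be completed
to a basis $\mc B'$ of $\K[x]_{4m+2}$ by products $x^\alpha h_I^\eps\in J_{4m+2}$.
The coefficient matrix of $\mc B'$ has order $N$, and its entries are polynomials
in $\eps$ of degree at most $2m+2$. Let $\Delta$ be its determinant.
By Cramer's rule, the $\mc B'$-coordinates of each monomial of degree at most
$4m+2$ have the form $P/\Delta$, where $P,\Delta\in\re[\eps]$ have degree at most
$(2m+2)N\le N^2-2$. In particular, they have valuation at least $-N^2$.

Let $\mc V\subseteq\overline\K^{\,n}$ be the zero set of $(h^\eps)$, so that
$|\mc V|\le\dim\mc A\le N$. Choose a real linear form $u$ that is injective on
$\mc V$. For $q\in\{f,g_1^\eps,\ldots,g_m^\eps,u\}$, let $T_q$ be the matrix of
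multiplication by $q$ on $\mc A$ in the basis $\mc B$. The matrices
\[
\Delta T_q,\qquad \Delta\,(T_u\otimes I-I\otimes T_u)
\]
have order at most $N^2$, and entries in $\re[\eps]$ of degree at most $N^2$.
Their eigenvalues are integral over $\re[\eps]$. For each matrix, the product of
the nonzero eigenvalues is a nonzero polynomial of degree at most $N^4$.
So each nonzero eigenvalue has valuation in $[0,N^4]$. The eigenvalues are
$\Delta q(p)$ and $\Delta(u(p)-u(p'))$, for $p,p'\in\mc V$. With $B:=N^4$, we obtain
\begin{equation}\label{valbd}
\mbox{all nonzero } q(p) \mbox{ and } u(p)-u(p') \mbox{ have valuation in }[-B,B].
\end{equation}
For $Y\in\mc A$, let $\ord Y$ be the least valuation of its $\mc B$-coordinates. Then
\begin{equation}\label{ordbd}
\ord(YY')\ge\ord Y+\ord Y'-B,\qquad \ord(qY)\ge\ord Y-B .
\end{equation}

\smallskip\noindent
\emph{Step 3: a certificate at each point.}
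Put $w_0:=1$ and $w_j:=g_j^\eps$ for $j\ge1$. Fix $p\in\mc V$, and let
$\mathbb L:=\K(p)$ and $\varphi:=f(p)-\gamma'$. We claim that there are
$y_{j1},y_{j2}\in\mathbb L$ with
\begin{equation}\label{local}
\varphi=\sum_{j=0}^mw_j(p)\,(y_{j1}^2+y_{j2}^2),\qquad \val y_{jl}\ge-3B .
\end{equation}
Let $\mc W$ be the set of nonzero elements among the $w_j(p)$.
Suppose first that $w'=-ws^2$ for some $w,w'\in\mc W$ and $s\in\mathbb L$. Then
\[
\varphi=w\Big(\frac{\varphi/w+1}{2}\Big)^2+w'\Big(\frac{\varphi/w-1}{2s}\Big)^2,
\]
and the bound in \eqref{local} follows from \eqref{valbd}.
This includes the case $\sqrt{-1}\in\mathbb L$, with $w=w'=1$.

Otherwise, $\mathbb L$ is a finite extension of $\re((\eps))$ without $\sqrt{-1}$,
so $\mathbb L\cong\re((t))$. This field has four square classes, $\pm1$ and $\pm t$,
and two orderings, given by $t>0$ and $t<0$. Consider an ordering in which all
$w_j(p)\ge0$. Since $A_1\prec0$, the inequality $g_1^\eps(p)\ge0$ forces
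$p\in\re[[t]]^n$. The constant term of $p$ then lies in $\mc F$, so $\varphi>0$ in
that ordering.

The set $\mc W$ contains $1$ and does not meet two opposite classes.
After replacing $t$ by $-t$ if necessary, it meets only the classes $1$ and $t$.
So $\varphi>0$ for the ordering $t>0$, and $\varphi$ is in class $1$ or $t$.
If $\mc W$ does not meet the class $t$, then $\varphi>0$ in both orderings, and
$\varphi$ is a square. In either case, $\varphi=wy^2$ for some $w\in\mc W$ and
$y\in\mathbb L$. Here $\val y\ge-B$ by \eqref{valbd}. The claim is proved.

\smallskip\noindent
\emph{Step 4: interpolation.}
Choose the $y_{jl}$ at one point of each Galois orbit in $\mc V$, and extend them by
conjugation. This preserves \eqref{local}. The Lagrange polynomials
\[
P_{jl}(z):=\sum_{p\in\mc V}y_{jl}(p)\prod_{p'\ne p}\frac{z-u(p')}{u(p)-u(p')}
\]
are Galois invariant, so they lie in $\K[z]$. By \eqref{valbd}, their coefficients
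have valuation at least $-3NB$. By \eqref{ordbd}, the elements
$Y_{jl}:=P_{jl}(u)\in\mc A$ have $\ord Y_{jl}\ge-4NB$. The element
\[
E:=f-\gamma'-\sum_{j,l}w_jY_{jl}^2\in\mc A
\]
vanishes on $\mc V$, so $E^N=0$. It satisfies $\ord E\ge-10NB$.
With $\eta:=\gamma'-\gamma>0$, put
\[
Y:=\sqrt\eta\,\sum_{i=0}^{N-1}\binom{1/2}{i}(E/\eta)^i .
\]
Then $Y^2=\eta+E$ and $\ord Y\ge-11N^2B=-11N^6$.

Represent $Y$ and the $Y_{jl}$ by polynomials in the span of $\mc B$. The polynomial
\[
f-\gamma-Y^2-\sum_{j,l}w_jY_{jl}^2
\]
lies in $(h^\eps)\cap\K[x]_{4m+2}=J_{4m+2}$, and its coefficients have valuation at
least $-22N^6$. Expanding it in the basis $\mc B'$, we write it as
$\sum_Ip_Ih_I^\eps$, where $\deg p_I\le4m+2-d_I$ and the coefficients of $p_I$ have
valuation at least $-23N^6$. Now multiply this identity by $\eps^a$.
The polynomials $\eps^{a/2}Y$, $\eps^{a/2}Y_{jl}$ and $\eps^ap_I$ have coefficients
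in $\re[[\eps]]$. Truncating them modulo $\eps^{a+1}$ gives a feasible point of
\eqref{sdp:all} with value $\gamma$.
\end{proof}

\subsection{Nonexistence of lifts}

For $\delta\ge0$, define
\[
\Gamma_\delta(\alpha,\beta,S):=(\alpha^2+\delta\beta^2)^2+(S-\beta^2)^2
-4\alpha(S-\beta^2)+2S+2\beta^2 .
\]
The polynomial $\Gamma_0(\alpha,\beta,z^2)$ is the Choi--Lam quartic
$\alpha^4+y_1^2y_2^2+y_1^2+y_2^2-4\alpha y_1y_2$, with $y_1=z+\beta$ and $y_2=z-\beta$.

\begin{lemma}\label{lem:CL}
We have $\Gamma_\delta\ge0$ whenever $S\ge0$. For every integer $e\ge1$, the
polynomial $\Gamma_0(\alpha,\beta,t^{2e})$ is not SOS in $\re[\alpha,\beta,t]$.
\end{lemma}
\begin{proof}
Let $w:=S-\beta^2$. If $S\ge0$, then $S+\beta^2\ge|w|$, so
\[
\Gamma_\delta\ge\alpha^4+w^2-4\alpha w+2|w|
=(\alpha^2-|w|)^2+2|w|(\alpha-\operatorname{sign}w)^2\ge0 .
\]
Suppose $\Gamma_0(\alpha,\beta,t^{2e})=\sum_jP_j^2$. Give $\alpha,\beta$ the weight $1$
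and $t$ the weight $1/e$. Each $P_j$ has weighted degree at most $2$. Its part of
weight $2$ is a quadratic form in $\alpha,\beta$ and $z:=t^e$, say
$a_j\alpha^2+\alpha\ell_j(\beta,z)+c_j(\beta,z)$. The squares of these forms add up
to $\alpha^4+(z^2-\beta^2)^2$. Comparing the coefficients of $\alpha^0$ and
$\alpha^2$, we get
\[
\sum_jc_j^2=(z^2-\beta^2)^2,\qquad \sum_j(\ell_j^2+2a_jc_j)=0 .
\]
So all $c_j$, and then all $\ell_j$, vanish on the two lines $z=\pm\beta$.
Hence $\ell_j=0$, and the monomial $\alpha\beta$ does not occur in $P_j$.

Setting $t=0$ gives
$\alpha^4+\beta^4+4\alpha\beta^2+2\beta^2=\sum_jP_j(\alpha,\beta,0)^2$.
Setting also $\beta=0$ shows that the monomials $1$ and $\alpha$ do not occur in $P_j$.
So each $P_j(\alpha,\beta,0)$ is a combination of $\alpha^2,\beta^2,\beta$.
Its square has no term $\alpha\beta^2$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolift}]
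Let $X$ be the set of points as in item (1). It is a nonempty manifold of dimension
$n-2$. Call $p\in X$ \emph{good} if the restriction of $A_2$ to the tangent space
$T_pX$ is not a multiple of the restriction of $A_1$. The good points form an open
subset of $X$.

\smallskip\noindent
\emph{Step 1: good points exist.}
After an affine change of variables and a scaling, $g_1=1-\|x\|^2$.
Then $X$ is a hypersurface in the unit sphere. Its second fundamental form at $p$
is a nonzero multiple of the restriction of $2A_2-(p^T\nabla g_2(p))I_n$ to $T_pX$.
If no point is good, then $X$ is totally umbilic. Since $\dim X\ge2$, a connected
component of $X$ is then an open subset of the intersection of the sphere with a
hyperplane $\{\ell=0\}$; see \cite[Chapter~7]{Spi}. On this hyperplane, $g_2$ must be
a constant multiple $\theta g_1$. So $\ell$ divides $g_2-\theta g_1$, contrary to item (2).

\smallskip\noindent
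\emph{Step 2: reduction to dimension four.}
Suppose $\mc K(\mc F)$ has an SDP lift, and let $p$ be good. Choose a
two-dimensional subspace of $T_pX$ on which $A_2$ is not a multiple of $A_1$.
Let $\Pi$ be the four-dimensional affine space through $p$ spanned by this subspace
and a complement of $T_pX$. Put
\[
\mc Z:=\{x\in\Pi:\ g_1(x)=0,\ g_2(x)\ge0\}.
\]
The quadratic function $g_1+\operatorname{dist}(x,\Pi)^2$ is nonnegative on $\mc F$,
and its zero set in $\mc F$ is $\mc Z$. So $\mc K(\mc Z)$ is the intersection of
$\mc K(\mc F)$ with a hyperplane, and it has an SDP lift.
From now on we work in $\Pi\cong\re^4$, where $p$ is still good.
Let $\mc H$ be the space given by Lemma~\ref{lem:crit} for $\mc Z$.

\smallskip\noindent
\emph{Step 3: expansions along the edge.}
Choose affine functions $\xi=(\xi_1,\xi_2)$ such that $(\xi,g_1,g_2)$ are local
coordinates at $p$. Near $p$, the set $\mc Z$ is parametrized by $\xi$ and
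$s:=g_2\ge0$. We use Puiseux's theorem with parameters \cite{Paw84}, and recall the
argument.

Each element $\chi$ of a basis of $\mc H$ is semialgebraic in $(\xi,s)$.
So it is a root of a nonzero squarefree polynomial with coefficients in
$\re[\xi,s]$, and it is continuous outside the zero set of some nonzero polynomial
in $(\xi,s)$. Multiply the latter polynomials by the leading coefficients and
discriminants of the former. Write the product as $s^\nu\Theta(\xi,s)$, with
$\Theta(\xi,0)\not\equiv0$. Move $p$ to a nearby good point with
$\Theta(\xi(p),0)\ne0$, and normalize $\xi(p)=0$.
Over a small complex polydisc with $\{s=0\}$ removed, the roots form an unramified
covering. So, for some $e\ge1$, they are holomorphic in $(\xi,t)$, where $s=t^{2e}$,
apart from poles along $t=0$. For real $\xi$ and $t>0$, the function $\chi$ agrees
with one of these roots by continuity. That root has no pole, because $\chi$ is bounded.

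Hence every $\chi\in\mc H$ is given, for small $\xi$ and small $t>0$, by a convergent
real power series in $(\xi,t)$. The point $p$ and the integer $e$ are now fixed.

\smallskip\noindent
\emph{Step 4: a family of nonnegative quadratics.}
Let $v_j:=\nabla g_j(p)^T(x-p)$. Then $(\xi,v_1,v_2)$ are affine coordinates, and
$g_j=v_j-q_j(\xi,v)$ for quadratic forms $q_j$, with $q_1$ positive definite.
Since $p$ is good, the binary form $q_2(\xi,0)$ has two distinct eigenvalues relative
to $q_1(\xi,0)$. Let $\theta$ be the larger one. Fix any $\delta>0$.
There are linear coordinates $(\alpha,\beta)$ for $\xi$ and a number $\kappa>0$ with
\[
q_1(\xi,0)=\alpha^2+\delta\beta^2,\qquad q_2(\xi,0)-\theta q_1(\xi,0)=-\kappa\beta^2 .
\]
Put $V:=v_1$, $W:=(v_2-\theta v_1)/\kappa$ and $S:=g_2/\kappa$. Rescale $t$ by a
constant so that $S=t^{2e}$. On all of $\mc Z$, we have $S\ge0$ and
\begin{equation}\label{model}
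V=\alpha^2+\delta\beta^2+E_1,\qquad W=S-\beta^2+E_2,\qquad V\ge c(\alpha^2+\beta^2).
\end{equation}
Here $c>0$, and $E_1,E_2$ are quadratic forms in $(\alpha,\beta,V,W)$ that vanish for
$V=W=0$. For $0<\tau\le1$, introduce the scaled coordinates
\[
(\alpha',\beta',V',W',S'):=(\alpha/\tau,\ \beta/\tau,\ V/\tau^2,\ W/\tau^2,\ S/\tau^2),
\]
and the following quadratic polynomial in $x$:
\[
Q_\tau:=V'^2+W'^2-4\alpha'W'+2W'+4\beta'^2 .
\]
The relations \eqref{model} also hold for the scaled coordinates, with error terms
that are $O(\tau)$ on bounded sets. Let $r:=\|(V',W')\|$. Since $\alpha'^2\le r/c$,
we have $Q_\tau\ge r^2-4c^{-1/2}r^{3/2}-2r$ on $\mc Z$. This is positive for $r>r_0$,
where $r_0$ does not depend on $\tau$. For $r\le r_0$, all scaled coordinates are
bounded, and \eqref{model} gives
\begin{equation}\label{approx}
Q_\tau=\Gamma_\delta(\alpha',\beta',S')+O(\tau).
\end{equation}
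By Lemma~\ref{lem:CL}, there is a constant $C$ such that $Q_\tau+C\tau\ge0$ on
$\mc Z$ for all $\tau$. So $Q_\tau+C\tau$ is a sum of squares of elements of $\mc H$.

\smallskip\noindent
\emph{Step 5: passing to the limit.}
Use the weights $1,1,1/e$ for $\alpha,\beta,t$. The power series from Step~3 form a
finite dimensional space. By Gaussian elimination, it has a basis $(\chi_i)$ whose
parts $\chi_i^0$ of lowest weight are linearly independent polynomials.
Let $\omega_i$ be the weight of $\chi_i^0$. On the box $\Omega:=[-1,1]^2\times(0,1]$,
the functions
\[
\chi_i^\tau(\alpha',\beta',t'):=\tau^{-\omega_i}\chi_i(\tau\alpha',\tau\beta',\tau^{1/e}t')
\]
converge uniformly to $\chi_i^0$ as $\tau\to0$.

Evaluate $Q_\tau$ at the point of $\mc Z$ with parameters
$(\tau\alpha',\tau\beta',\tau^{1/e}t')$. Near $p$, the implicit function theorem gives
$V,W=O(\alpha^2+\beta^2+S)$. So $V',W'$ are bounded on $\Omega$, and \eqref{approx}
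holds uniformly there. By Step~4, there are matrices $Y_\tau\succeq0$ such that
\[
(\chi^\tau)^TY_\tau\,\chi^\tau=Q_\tau+C\tau\ \longrightarrow\
\Gamma_\delta(\alpha',\beta',t'^{\,2e})\quad\mbox{uniformly on }\Omega .
\]
The matrices $\int_\Omega\chi^\tau(\chi^\tau)^T$ converge to a positive definite
matrix. Integrating the last display therefore shows that $Y_\tau$ stays bounded.
For an accumulation point $Y\succeq0$, we get
$\Gamma_\delta(\alpha',\beta',t'^{\,2e})=(\chi^0)^TY\chi^0$ on $\Omega$, and hence as polynomials.

So $\Gamma_\delta(\alpha,\beta,t^{2e})$ is SOS for every $\delta>0$, with the same $e$.
The cone of SOS polynomials of degree at most $4e$ is closed. Letting $\delta\to0$
contradicts Lemma~\ref{lem:CL}.
\end{proof}

\section{Examples}\label{sc:exm}

The examples below were worked out by hand. We report no numerical experiments.

\begin{example}
In $\re^4$, consider the concentric ellipsoids given by
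\[
g_1=1-\|x\|^2,\qquad g_2=1-\tfrac12x_1^2-2x_2^2-3x_3^2-4x_4^2 .
\]
Their boundaries cross transversally at $(\sqrt{2/3},\sqrt{1/3},0,0)$, and each
$A_2-\theta A_1$ has rank at least three. By Corollary~\ref{cor:gap}, every SDP
relaxation whose constraints ignore $f$ has a gap on an open set of objectives.

For $A_0=\diag(\frac14,4,9,16)$, the diagonals of $-A_1,-A_2,A_0$ form a Vandermonde
matrix with distinct positive nodes. All its minors are nonzero.
By Proposition~\ref{prop:gen}, Condition~\ref{cond:N} holds for this $A_0$, and hence
for almost every $A_0$. So Algorithm~\ref{alg:main}, at order five, is exact for
almost every objective.
\end{example}

\begin{example}
The following instance is from \cite{BA13}, and it has $f_{\min}=-4$:
\[
f=-4x_1^2+2x_1x_2-2x_2^2+x_1+x_2,\qquad g_1=1-\|x\|^2,\qquad
g_2=1-\tfrac32x_1^2-\tfrac12x_2^2 .
\]
The standard relaxation has a feasible point with value $-17/4$. It has
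$x=(-\frac14,-\frac14)$ and second moments $X_{11}=X_{22}=\frac12$, $X_{12}=-\frac38$.
The three binary forms $x^TA_jx$ are nondegenerate, and no two of them share a
nonzero complex root. So Condition~\ref{cond:N} holds, and the relaxation in
Algorithm~\ref{alg:main} has value $f_{\min}$.
\end{example}

\section{Conclusions and discussions}\label{sc:con}

For $n\ge4$, the convex hull behind the two-trust-region problem has no SDP lift,
unless the two constraints are in special position. With optimality conditions
added, every instance has an exact SDP of polynomial size. For generic Hessians,
a moment relaxation of order five is enough. The positive results hold for any
fixed number of quadratic constraints, one of them an ellipsoid.

These are statements about formulations. They do not improve the running times in
\cite{Bie16,GP05}, and \eqref{sdp:all} is far too large for practical use.
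It would be useful to know whether the extra variable $\eps$ is needed.

\begin{question}
Suppose $A_1\prec0$, but Condition~\ref{cond:N} fails. Is the relaxation \eqref{mom}
with $\phi=(h_I)_I$ and $\psi=g$ exact at an order that depends only on $m$?
\end{question}

The proof of Theorem~\ref{thm:nolift} needs two tangent directions along the edge
$\{g_1=g_2=0\}$, and they must curve differently. This leaves the following cases.

\begin{question}
Does $\mc K(\mc F)$ have an SDP lift for every pair of ellipsoids in $\re^3$?
For $n\ge4$, which pairs that violate item (2) of Theorem~\ref{thm:nolift} admit one?
\end{question}

\end{document}
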